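\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[The critical $SU(3)$ Toda system]{Solvability of the $SU(3)$ Toda system on flat tori with critical parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Toda system
\[
\Delta u+2e^u-e^v=4\pi n_1\delta_0,\qquad \Delta v+2e^v-e^u=4\pi n_2\delta_0
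\]
on $\C/(\Z+\tau\Z)$, where $n_1\equiv n_2\pmod 3$ are nonnegative integers, not both zero. It is solvable exactly when a third order Lam\'e equation has unitary monodromy. Chen and Lin studied even solutions, for which this equation has one accessory parameter. We impose no symmetry, so that there are three, and prove that
\begin{itemize}
\item[(i)] the system is solvable on every flat torus if and only if $n_1$ and $n_2$ are both odd;
\item[(ii)] in all other cases it is solvable on one nonempty open set of tori and unsolvable on another;
\item[(iii)] if $\Im\tau$ is large and $\Re\tau$ stays away from finitely many explicit rational numbers modulo $1$, then every solution is even and its monodromy is the Klein four-group.
\end{itemize}
In particular, non-even solutions exist for the parameters that admit no even solution on any torus. The proof degenerates the torus to a nodal curve and uses a positivity theorem from real Schubert calculus.
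\end{abstract}

\maketitle

\section{Introduction}

For $\tau\in\mathbb H=\{\Im\tau>0\}$ let $E_\tau=\C/(\Z+\tau\Z)$. The subject of this paper is the $SU(3)$ Toda system
\begin{equation}\label{toda}
\begin{cases}
\Delta u+2e^u-e^v=4\pi n_1\delta_0\\
\Delta v+2e^v-e^u=4\pi n_2\delta_0
\end{cases}\quad\text{on }E_\tau,
\end{equation}
where $n_1,n_2$ are nonnegative integers, not both zero. Define
\[
\mathcal T_{n_1,n_2}:=\{\tau\in\mathbb H\mid \text{\eqref{toda} has a solution}\}.
\]
The basic question about \eqref{toda} is the following.

\medskip
\noindent{\bf (Q):} \emph{For which $(n_1,n_2)$ is the system solvable on every torus, and for which is it solvable on some torus?}
\medskip

The answer for the scalar equation $\Delta u+e^u=4\pi n\delta_0$, $n\ge1$, is known. It is always solvable for odd $n$. For even $n$ it is solvable on some tori but on no rectangular one; see \cite{LW,CLW,LW2,CL-AJM}. For the system, the variational method settles the \emph{non-critical} case, in which a priori estimates hold.

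\begin{Theorem}[\cite{BJMR}; see {\cite[Theorem C]{CL-noncritical}}]\label{thmA}
If $n_1\not\equiv n_2\pmod 3$, then $\mathcal T_{n_1,n_2}=\mathbb H$.
\end{Theorem}

In the \emph{critical} case $n_1\equiv n_2\pmod3$ the estimates fail. After exchanging $u$ and $v$ if necessary, we write
\[
(n_1,n_2)=(n,n+3l),\qquad n,l\ge0,\quad (n,l)\ne(0,0).
\]
The system is then governed by the third order Lam\'e equation
\begin{equation}\label{ode}
y'''-(\alpha\wp(z)+B)y'+(\beta\wp'(z)+D_0\wp(z)+D)y=0 .
\end{equation}
Here $B,D_0,D\in\C$ are free, and $\alpha,\beta$ are fixed by requiring that the local exponents at $0$ be
\[
\varsigma_1=-n-l,\qquad \varsigma_2=1-l,\qquad \varsigma_3=n+2l+2,
\]
that is, $s(s-1)(s-2)-\alpha s-2\beta=\prod_i(s-\varsigma_i)$. The singularity is \emph{apparent} if no solution contains a logarithm. The equation is \emph{unitary} if its monodromy group is conjugate to a subgroup of $SU(3)$. It is \emph{even} if $D_0=D=0$.

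\begin{Theorem}[\cite{LWY}, {\cite[Sections 2--3]{CL-noncritical}}]\label{thmB}
The solutions of \eqref{toda} are exactly those given by
$e^{-(2u+v)/3}=\frac14(|y_1|^2+|y_2|^2+|y_3|^2)$,
where $y_1,y_2,y_3$ is a basis of solutions of an equation \eqref{ode}, with Wronskian $1$, in which the monodromy matrices are unitary. The solution determines the equation, and an even solution gives an even equation.
\end{Theorem}

(In \cite{CL-noncritical}, non-criticality enters this correspondence only to identify the monodromy group.) A unitary equation has an apparent singularity. Its monodromy is therefore generated by two commuting diagonalizable matrices $N_1,N_2$, belonging to the periods $1,\tau$.

Chen and Lin determined the monodromy of the even equations in \cite{CL-ode}, and applied the result to even solutions of \eqref{toda} in \cite{CL-critical}.

\begin{Theorem}[{\cite[Theorems 1.3, 4.6 and the proof of Theorem 3.6]{CL-ode}}]\label{thmC}
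Let $n$ be odd. The even equation has an apparent singularity if and only if $B$ is a root of a polynomial of degree $\frac{n+1}2$, whose roots are simple except for finitely many $\tau$ modulo $SL(2,\Z)$. For such $B$ the following hold.
\begin{itemize}
\item[(1)] If $l$ is even, there is a basis of odd solutions in which $N_1=\diag(1,-1,-1)$ and $N_2=\diag(-1,1,-1)$.
\item[(2)] If $l$ is odd, there are two linearly independent elliptic solutions, and the equation is not unitary.
\end{itemize}
\end{Theorem}

We call the equations in (1) the \emph{Klein equations}. They exist exactly when $n_1,n_2$ are both odd, and each yields a two-parameter family of even solutions. For even $n$, Chen and Lin conjectured that a unitary even equation exists for some but not all $\tau$, and proved this for $l=1$.

These results do not exclude non-even solutions, and they do not produce any solution when $n$ and $l$ are odd. Our first theorem answers (Q).

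\begin{theorem}\label{main1}
The Toda system \eqref{toda} is solvable on every flat torus if and only if
\[
n_1\not\equiv n_2\pmod 3\qquad\text{or}\qquad n_1,n_2\text{ are both odd}.
\]
In all other cases, both $\mathcal T_{n_1,n_2}$ and $\mathbb H\setminus\mathcal T_{n_1,n_2}$ have interior points.
\end{theorem}

It follows at once from Theorems \ref{thmA}--\ref{thmC} and the next two results. The first describes all solutions on most long tori. Let
\[
\mathcal R:=\bigcup_{m=1}^{n+2l}\frac1{4m}\Z .
\]

\begin{theorem}\label{main2}
For every $\varepsilon>0$ there is $T_0$ with the following property. If $\Im\tau>T_0$ and $\operatorname{dist}(\Re\tau,\mathcal R)\ge\varepsilon$, then every unitary equation \eqref{ode} is a Klein equation. Consequently, for such $\tau$:
\begin{itemize}
\item[(1)] if $n$ is even or $l$ is odd, then \eqref{toda} has no solution;
\item[(2)] if $n$ is odd and $l$ is even, then all solutions of \eqref{toda} are even, and they form exactly $\frac{n+1}{2}$ two-parameter families.
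\end{itemize}
\end{theorem}

\begin{theorem}\label{main3}
Let $(n,l)\neq(1,0)$. There is an open set of $\tau$'s, on which $\Im\tau$ is unbounded, for each of which some equation \eqref{ode} is unitary. If $n\ge1$, this equation can be chosen with $D_0\ne0$, so that none of the corresponding solutions of \eqref{toda} is even.
\end{theorem}

\begin{remark}
When $n$ and $l$ are odd, \eqref{toda} has no even solution on any torus, by Theorems \ref{thmB} and \ref{thmC}. Theorem \ref{main3} shows that it is nevertheless solvable on an open set of tori. For even $n$, Theorem \ref{main2} contains the nonexistence half of the conjecture above, and it excludes the non-even equations as well. We do not determine the set $\mathcal T_{n_1,n_2}$ itself, and we do not treat several singular sources.
\end{remark}

The approach of \cite{CL-ode} relies on even elliptic solutions, which are not available when $(D_0,D)\ne(0,0)$. We let $q=e^{2\pi i\tau}\to0$ instead. Unitary equations then converge to a Fuchsian equation on $\mathbb P^1$ with singular points $0,1,\infty$. Its solution space carries two flags, given by the growth of solutions at $0$ and at $\infty$. Unitarity puts these flags in special position, and then prescribes the argument of a power of $q$, unless the position is degenerate.

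The main work concerns the degenerate positions. Most are excluded by a transversality statement, which we derive from the theorem of Karp and Purbhoo \cite{KP}, a refinement of the theorem of Mukhin, Tarasov and Varchenko \cite{MTV}. Two types survive. They turn out to be limits of the two kinds of even equations in Theorem \ref{thmC}, and we analyze their neighborhoods separately.

The paper is organized as follows. Section \ref{sec2} studies the apparent condition, and Section \ref{sec3} the flags of the limit equation. Section \ref{sec4} gives a formula for the monodromy near $q=0$. In Section \ref{sec5} we show that the limit exponents are $\frac m2,0,-\frac m2$ for an integer $m$. Sections \ref{sec6} and \ref{sec7} treat odd and even $m$ and complete the proof of Theorem \ref{main2}. Theorem \ref{main3} is proved in Section \ref{sec8}.

\section{Preliminaries}\label{sec2}

\subsection{The equation on the cylinder}
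Put $x=2\pi iz$, $w=e^x$, $\theta=d/dx$ and
\[
\Phi(w):=\sum_{k\in\Z}\frac{q^kw}{(1-q^kw)^2}.
\]
Since $(2\pi i)^{-2}\wp-\Phi$ is constant, \eqref{ode} becomes $Ly=0$ with
\begin{equation}\label{L}
L=p(\theta)-\alpha\Phi\,\theta+\beta\,(\theta\Phi)+H\Phi,\qquad p(s)=s^3+bs+d .
\end{equation}
Here $H$ is a nonzero multiple of $D_0$, and $L$ is even if and only if $d=H=0$. We identify $L$ with the point $(b,d,H,q)$.

We also allow $q=0$. Then $\Phi=w/(1-w)^2$, and $L$ is Fuchsian with singular points $0,1,\infty$. At both $0$ and $\infty$ the leading terms of its solutions are $w^{\mu_j}$, where the $\mu_j$ are the roots of $p$. We call these the \emph{exponents} of $L$.

The substitution $x\mapsto-x$ gives the involution $\iota(b,d,H,q)=(b,-d,-H,q)$, which inverts $N_1$ and $N_2$. Both $\iota$ and complex conjugation of $(b,d,H,q)$ preserve unitarity.

\subsection{The apparent condition}

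\begin{lemma}\label{lem-P}
There is a polynomial $P(b,d,H;q)$, monic of degree $n+1$ in $H$ and holomorphic in $|q|<1$, such that $w=1$ is an apparent singularity of $L$ if and only if $P=0$.
\end{lemma}

\begin{proof}
Frobenius's recursion for $x^{\varsigma_1}(1+c_1x+\cdots)$ gives $c_k$, $k\le n$, as a polynomial of degree $k$ in $H$. It meets its first obstruction at the exponent $\varsigma_2$. Let $P$ be this obstruction, normalized to be monic. Then $P=0$ is necessary.

Suppose that $P=0$ and $q\neq0$, and let $y_3$ be the solution with exponent $\varsigma_3$. Every solution is a Laurent series plus a multiple of $y_3\log x$, so the local monodromy $S$ satisfies $\im(S-1)\subset\C y_3$. Now $S$ is the commutator of the generators $N_1,N_2$ of the monodromy on the punctured torus. Hence $N_1N_2-N_2N_1$ has rank at most one. Two such matrices are simultaneously triangularizable \cite{Laffey,Guralnick} (compare \cite{ER}). Thus some invariant plane contains $\im(S-1)$.

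If $S\ne1$, this plane is spanned by $y_3$ and another solution. Their Wronskian is a nonzero elliptic function of the second kind, of order at least $\varsigma_1+\varsigma_3-1=l+1>0$ at $0$. It has zeros but no poles, which is impossible. So $S=1$. The case $q=0$ follows by continuity, because $P$ is monic.
\end{proof}

We write $X:=\{P=0\}$ and $X_0:=X\cap\{q=0\}$. The points with $q\ne0$ are dense in $X$.

\begin{lemma}\label{lem-jacobi}
Let $q=d=0$ and $b=-m^2/4$, where $m\ge1$ is an integer, and regard $P$ as a polynomial in $H$.
\begin{itemize}
\item[(1)] Every root is real or purely imaginary.
\item[(2)] A multiple root can occur only at $H=0$, with $n$ and $m-l$ both odd. It is then a double root, and $\partial P/\partial b\neq0$ there.
\item[(3)] If $m=1$ and $(n,l)\neq(1,0)$, there is a simple root $H$ for which $L$ has a nonzero solution that is $O(w^{1/2})$ at $0$ and $O(w^{-1/2})$ at $\infty$. If $n\ge1$, we can take $H\neq0$.
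\end{itemize}
\end{lemma}

\begin{proof}
We expand in Legendre functions, as is classical for the Lam\'e equation. Let $q=d=0$ and let $b$ be arbitrary. For $j\in\Z$ let $\psi_j=x^{-j}(1+O(x^2))$ be the solution of parity $(-1)^j$ of
\[
\theta^2\psi=(j(j+1)\Phi-b)\psi .
\]
Put $c=\frac12\coth\frac x2$, so that $\theta\Phi=-2c\Phi$. The usual recurrences are
\[
c\psi_j=\psi_{j+1}+g_j\psi_{j-1},\quad \theta\psi_j=-j\psi_{j+1}+(j+1)g_j\psi_{j-1},\quad g_j=\frac{j^2+4b}{4(4j^2-1)}.
\]
Since $p(\theta)\psi_j=j(j+1)\,\theta(\Phi\psi_j)$, they give
\begin{equation}\label{tri}
\Phi^{-1}L\psi_j=-\prod_i(j+\varsigma_i)\,\psi_{j+1}+H\psi_j+g_j\prod_i(j+1-\varsigma_i)\,\psi_{j-1}.
\end{equation}
Let $J_{r,s}$ be the determinant of the block $r\le j\le s$ of this tridiagonal matrix, with the value $1$ for an empty block. Running Frobenius's recursion in the basis $\psi_j$ shows that $P=J_{l,n+l}$. The product of the two entries joining $j-1$ and $j$ is
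\[
\pi_j=-g_j\,(j^2-l^2)\big(j^2-(n+l+1)^2\big)\big(j^2-(n+2l+1)^2\big).
\]

Now let $b=-m^2/4$. For $l<j\le n+l$, the number $\pi_j$ has the sign of $m-j$. A block with all $\pi_j>0$ has simple real roots, and a block with all $\pi_j<0$ has simple purely imaginary roots. In either case $0$ is a root exactly when the size is odd. This proves (1) and (2) unless $l<m\le n+l$. In that case we use the identity, valid for all $b$,
\[
P=J_{l,m-1}J_{m,n+l}-\pi_mJ_{l,m-2}J_{m+1,n+l}.
\]
At $b=-m^2/4$ we have $\pi_m=0$. The first factor has real roots and the second has imaginary roots. They share a root only if it is $0$ and both sizes $m-l$ and $n+l+1-m$ are odd. Then $\partial_bP=-(\partial_b\pi_m)J_{l,m-2}J_{m+1,n+l}\ne0$.

For (3), we have $g_1=0$ and $\psi_1=1/(2\sinh\frac x2)$. So $\psi_1,\dots,\psi_{n+l}$ have the stated decay, and by \eqref{tri} their span contains a solution whenever $J_{1,n+l}=0$. If $l\ge1$, then $P$ divides $J_{1,n+l}$ and has $n+1$ simple roots. If $l=0$ and $n\geq 2$, then $P=HJ_{1,n}$, and we take a nonzero root.
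\end{proof}

\subsection{Compactness}

\begin{lemma}\label{lem-compact}
If $L$ runs through unitary equations with $q\to0$, then $(b,d,H)$ is bounded. Every limit point $L_0$ lies in $X_0$ and has real exponents.
\end{lemma}

\begin{proof}
Take two independent joint eigenfunctions $f,f_2$ of $N_1,N_2$, and let $g$ be their Wronskian. Then $\log|f|$ and $\log|g|$ are doubly periodic. The only poles of $f$ and $g$ are at $0$, of order at most $n+2l$. Hence $\log|f|$ and $\log|g|$ are, up to constants, signed sums of boundedly many translates of $2\pi G$, where $G$ is the Green function of $E_\tau$. The expression of $G$ by the theta function gives
\[
|\nabla G(z)|\le C\big(1+\operatorname{dist}(z,\Z+\tau\Z)^{-1}\big)\quad\text{uniformly for }\Im\tau\geq1.
\]
So there is a disc of fixed radius in $\{\frac18<|z|<\frac12\}$ on which $f_*=\theta f/f$ and $g_*=\theta g/g$ are uniformly bounded. Since
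\[
L=(\theta+g_*)(\theta-g_*+f_*)(\theta-f_*),
\]
the coefficients of $L$ are bounded on a smaller disc. As $\Phi$ converges to a nonconstant function, $b,d,H$ are bounded. Finally, the unimodular eigenvalues of $N_1$ converge to the numbers $e^{2\pi i\mu_j}$.
\end{proof}

\section{The two flags of the limit equation}\label{sec3}

Consider a regular singular point of a third order equation, with distinct real local exponents. Let $\ell$ be the line of solutions with the largest exponent, and let $\Pi\supset\ell$ be the plane of solutions with the two largest. We call $\ell\subset\Pi$ the \emph{flag} at this point. For $L_0\in X_0$ with exponents $\mu_1>\mu_2>\mu_3$ we obtain flags $\ell_0\subset\Pi_0$ and $\ell_\infty\subset\Pi_\infty$. Thus $\ell_0$ consists of the solutions that are $O(w^{\mu_1})$ at $0$, and $\ell_\infty$ of those that are $O(w^{\mu_3})$ at $\infty$.

Let $V\subset\C[w]$ be a three-dimensional space. For a partition $\lambda$ with at most three parts, let $\Delta^\lambda(V)$ be the minor of its coefficient matrix in the columns $w^{\lambda_i+3-i}$.

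\begin{Theorem}[{\cite[Theorem 1.3(v)]{KP}}]\label{thmD}
Suppose that $V$ has Wronskian $\prod_{i=1}^N(w+z_i)$, and that its elements have the degrees $\omega_i+3-i$, where $\omega$ is a partition of $N$. Then the irreducible $S_N$-module of type $\omega$ contains a joint eigenvector $\mathbf v\neq0$ of the operators
\[
\beta^\lambda=\sum_{|I|=|\lambda|}\ \sum_{\sigma\in S_I}\chi^\lambda(\sigma)\,\sigma\prod_{i\notin I}z_i
\qquad(I\subset\{1,\dots,N\}),
\]
whose eigenvalues are the $\Delta^\lambda(V)$, up to nonzero normalizing factors.
\end{Theorem}

\begin{lemma}\label{lem-T}
Suppose that a third order Fuchsian equation on $\mathbb P^1$ with three singular points has only rational solutions. Then the line $\ell$ at one singular point is not contained in the plane $\Pi$ at another.
\end{lemma}

\begin{proof}
Move the two points to $0$ and $\infty$ and the third to $-1$, and clear denominators. We obtain a space $V$ of polynomials with Wronskian $w^k(w+1)^{N-k}$. Let its orders at $0$ be $\kappa_i+3-i$, so that $|\kappa|=k$ and $\kappa\subset\omega$. We must show that the element of highest order at $0$ has the highest degree. This means that $\Delta^\lambda(V)\ne0$ for $\lambda=(\omega_1,\kappa_2,\kappa_3)$.

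Take $z_i=0$ for $i\in K=\{1,\dots,k\}$, and $z_i=1$ otherwise. Let $\mathsf p^\lambda_I$ be the orthogonal projection onto the $\lambda$-isotypic component for $S_I$. Then $\beta^\lambda$ is a positive multiple of $\sum_{I\supset K}\mathsf p^\lambda_I$, and $\beta^\kappa$ is a positive multiple of $\mathsf p_K^\kappa$. Since $\Delta^\kappa(V)\ne0$, we have $\mathbf v\in\im\mathsf p^\kappa_K$.

If $\Delta^\lambda(V)=0$, then $\mathbf v$ is orthogonal to $W=\sum_{I\supset K}\im\mathsf p^\lambda_I$, which is a module over $S_K\times S_{K^c}$. Consider Young's orthonormal basis, indexed by the standard tableaux of shape $\omega$. The space $\im \mathsf p_K^\kappa$ is spanned by the tableaux in which $1,\dots,k$ fill $\kappa$. Because $\kappa\subset\lambda\subset\omega$, one of these lies in $W$. Any two of them are joined, through standard tableaux, by adjacent transpositions in $S_K\times S_{K^c}$. Young's orthogonal form then shows that all of them lie in $W$. Hence $\mathbf v\in W$, a contradiction.
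\end{proof}

We need a version with logarithms. It is reduced to Lemma \ref{lem-T} by repeated differentiation, an integer case of the Euler transform (middle convolution \cite{Katz}).

\begin{lemma}\label{lem-L}
Let $L_0\in X_0$ have distinct real exponents that differ by integers. Let $A$ be the logarithm of the unipotent part of its monodromy around $w=0$. If $\ell_0=\ell_\infty$ or $\Pi_0=\Pi_\infty$, then the inclusions
\begin{equation}\label{forbid}
\im A\subset\ell_\infty,\qquad \Pi_0\subset\ker A
\end{equation}
cannot both hold. In particular, $A\ne0$.
\end{lemma}

\begin{proof}
The proof applies to every Fuchsian equation with singular points $0,1,\infty$, with distinct exponents differing by integers at each point, and with $w=1$ apparent. Passing to the dual equation and exchanging $0$ and $\infty$ preserves \eqref{forbid} and interchanges the two hypotheses. So assume that $\ell_0=\ell_\infty$ and that \eqref{forbid} holds.

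{\bf Step 1.} We construct an equation with rational solutions.

Use the variable $\xi=w/(w-1)$, in which the apparent point is $\infty$. Multiply the solutions by powers of $\xi$ and $1-\xi$, so that the largest exponents at $\xi=0$ and $\xi=1$ are $0$. The common line is then spanned by a polynomial $y_1$, of degree $k$ say. The equation becomes $\mathcal Ly=0$, where
\[
\mathcal L=\sum_{i=0}^3c_i(\xi)\partial^i,\qquad c_3=\xi^2(1-\xi)^2,\quad \xi(1-\xi)\mid c_2,\quad \deg c_i\le i+1 .
\]
Its solutions are meromorphic at $\infty$, of degrees $k,k',k''$. Its polynomial solutions are the multiples of $y_1$.

Since $\mathcal L\xi^k$ has no term $\xi^{k+1}$, Leibniz's rule gives $\partial^{k+1}\mathcal L=\mathcal L'\partial^{k+1}$, with $\mathcal L'$ of the same form. Apply this identity to powers of $\xi$ and of $1-\xi$. At $0$ and at $1$, the operator $\mathcal L'$ has the exponent $0$ and the two negative exponents of $\mathcal L$ lowered by $k+1$. Its degrees at $\infty$ are $-k-2$, $k'-k-1$ and $k''-k-1$.

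Let $U=\partial^{k+1}\ker\mathcal L$, a plane in $\ker\mathcal L'$. Its elements are rational, because $\im A\subset\C y_1$. Each nonzero element has poles at both $0$ and $1$. So the solution $h_0$ of $\mathcal L'$ that is holomorphic at $0$ is not in $U$, and the monodromy of $\mathcal L'$ at $0$ is trivial. The same holds at $1$, with a solution $h_1$. Hence all solutions of $\mathcal L'$ are rational.

{\bf Step 2.} We show that $A=0$.

For $f\in\ker\mathcal L'$ and $a\in\{0,1,\infty\}$ put
\[
\varrho_a(f)(\xi):=\operatorname*{Res}_{s=a}\frac{(\xi-s)^k}{k!}f(s)\,ds .
\]
Then $\varrho_0+\varrho_1+\varrho_\infty=0$. If $\partial^{k+1}F=f$, then $2\pi i\varrho_a(f)$ is the increment of $F$ around $a$. Since $\mathcal LF$ is a polynomial, $\varrho_a(f)$ is a polynomial solution of $\mathcal L$, hence a multiple of $y_1$.

We claim that $\varrho_\infty=0$. It vanishes on $U$, because $\infty$ is apparent for $\mathcal L$. It vanishes if $\deg f\le-2$, because then $\deg\varrho_\infty(f)<k$. Every degree $\ge-1$ in $\ker\mathcal L'$ comes from $k'>k$ or $k''>k$, and is attained in $U$. This proves the claim.

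Consequently $\varrho_0(h_1)=-\varrho_1(h_1)=0$. Also $\varrho_0(h_0)=0$. A solution $y_2\in\Pi_0\setminus\ell_0$ is rational by \eqref{forbid}, so $\varrho_0(\partial^{k+1}y_2)=0$. Now $h_0$ and $\partial^{k+1}y_2$ span the plane of the flag of $\mathcal L'$ at $0$. By Lemma \ref{lem-T}, $h_1$ is not in this plane. Hence $\varrho_0=0$, and so $A=0$.

Thus $\mathcal L$ has only rational solutions, and $\ell_0=\ell_\infty$ contradicts Lemma \ref{lem-T}.
\end{proof}

\section{The monodromy near $q=0$}\label{sec4}

Fix $L_0\in X_0$ with real exponents $\mu_1\ge\mu_2\ge\mu_3$, and put $\mu=\diag(\mu_1,\mu_2,\mu_3)$. Powers of $q$ are defined by $q^s=e^{2\pi i\tau s}$, and $e_1,e_2,e_3$ is the standard basis of $\C^3$.

\begin{lemma}\label{lem-NF}
There are holomorphic matrix functions $R$ and $C$ of $(b,d,H,q)$ near $L_0$, with $C$ invertible, that have the following properties.
\begin{itemize}
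\item[(1)] For $L\in X$ with $q\ne0$, the matrices $e^{2\pi i\mu}$, $R$ and $M:=Cq^\mu$ commute, $\tr R=0$, $\det M=1$, and in a suitable basis
\[
N_1=e^{2\pi i\mu}e^{2\pi iR},\qquad N_2=Mq^R .
\]
\item[(2)] $A:=R(L_0)$ is strictly upper triangular, and $A_{j,j+1}\neq0$ if $\mu_j=\mu_{j+1}$.
\item[(3)] Let the $\mu_j$ be distinct, and put $r_j:=R_{jj}$. For $q=0$, the matrix $R$ is upper triangular and the roots of $p$ are $\mu_j+r_j$. At $L_0$, the monodromy around $w=0$ is $e^{2\pi i\mu}e^{2\pi iA}$, and
\[
\ell_0=\langle e_1\rangle,\quad\Pi_0=\langle e_1,e_2\rangle,\quad
\ell_\infty=\langle Ce_3\rangle,\quad\Pi_\infty=\langle Ce_2,Ce_3\rangle .
\]
\end{itemize}
\end{lemma}

\begin{proof}
This is a Poincar\'e--Dulac normal form in two variables. Put $\hat w=q/w$. Then $\Phi$ is a convergent power series in $(w,\hat w)$ without constant term, and $\theta=w\partial_w-\hat w\partial_{\hat w}$. Write $Ly=0$ as a first order system, and conjugate by a constant matrix, to obtain $\theta Y=(\mu+E)Y$. We arrange that at $L_0$ the matrix $\mu+E(0,0)$ is the Jordan form of the companion matrix of $p$, with very small nonzero superdiagonal entries in each Jordan block.

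We work in the Banach algebra of matrix series $\sum c_{jk}w^j\hat w^k$ with norm $\sum\|c_{jk}\|r^{j+k}$. For small $r$ and nearby parameters, $E$ is small. The operator $\mathcal D=\theta-\operatorname{ad}\mu$ is diagonal on monomials, and its nonzero eigenvalues are bounded away from $0$. Let $\operatorname{pr}$ be the projection onto its kernel. By contraction, the equations
\[
K=\operatorname{pr}(E+Eg-gK),\qquad g=\mathcal D^{-1}(1-\operatorname{pr})(E+Eg-gK)
\]
have a unique small solution, holomorphic in $(b,d,H)$. The substitution $Y=(1+g)Z$ gives $\theta Z=(\mu+K)Z$.

Since $\mathcal DK=0$, we have $K=w^\mu Rw^{-\mu}$, where $R$ and $R':=q^\mu Rq^{-\mu}$ are holomorphic in $q=w\hat w$. Moreover $R_{ij}=0$ unless $\mu_i-\mu_j\in\Z$. At $q=0$ we have $R_{ij}=0$ for $\mu_i<\mu_j$, and $R'_{ij}=0$ for $\mu_i>\mu_j$. At $L_0$ we have $K(0,0)=E(0,0)$. This gives (2).

The equation is invariant under $w\mapsto qw$, so it has the fundamental matrices
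\begin{align*}
Y_0(w)&=(1+g(w,q/w))\,w^\mu w^R &&(|q|/r<|w|<r),\\
Y_\infty(w)&=(1+g(qw,1/w))\,w^\mu w^{R'} &&(1/r<|w|<r/|q|).
\end{align*}
They satisfy $Y_0(qw)=Y_\infty(w)q^\mu q^R$. Define $C$ by $Y_\infty=Y_0C$, continuing along the segment $[-2/r,-r/2]$. Then $C$ is holomorphic also at $q=0$, and (3) and the formulas for $N_1,N_2$ follow. The eigenvalues of $R$ are small, so $R$ and $e^{2\pi i\mu}$ are polynomials in $N_1$. The rest of (1) follows from $N_1N_2=N_2N_1$ and $\det N_j=1$.
\end{proof}

Let $(\epsilon_j,\lambda_j)$, $j=1,2,3$, be the joint eigenvalues of $(R,M)$, and put $T:=2\pi\Im\tau$. By Lemma \ref{lem-NF}, $L\in X$ is unitary if and only if $R$ and $M$ are diagonalizable and
\begin{equation}\label{unit}
\epsilon_j\in\mathbb R,\qquad |\lambda_j|=e^{T\epsilon_j}\qquad(j=1,2,3).
\end{equation}

Along a sequence $L\to L_0$, we call a quantity \emph{tame} if it is $O(e^{cT})$ for every $c>0$. We call it \emph{exponentially small} if it is $O(e^{-cT})$ for some $c>0$. Since $\epsilon_j\to0$, condition \eqref{unit} makes $\lambda_j^{\pm1}$ tame. The next lemma turns \eqref{unit} into information on arguments.

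\begin{lemma}\label{lem-arg}
Let $L\to L_0$ be a sequence of unitary equations.
\begin{itemize}
\item[(a)] If $\lambda_j\ne\lambda_k$, and $\chi^2:=\lambda_j\lambda_k(\epsilon_j-\epsilon_k)^2/(\lambda_j-\lambda_k)^2$ is nonzero and exponentially small, then $\arg\chi^2\to\pi$.
\item[(b)] If the $\lambda_j$ are distinct, $R=\kappa M+\kappa'M^{-1}+\kappa_0$, and $\delta:=|\kappa|+|\kappa'|$ is exponentially small, then $\kappa'=\bar\kappa+O(T\delta^2)$.
\item[(c)] Suppose that the $\epsilon_j$ are distinct, and let $[f]$ be the second divided difference of $(f_j)$ at the nodes $\epsilon_j$. If $1/[\lambda]$ is exponentially small, then $\arg([\lambda][1/\lambda])\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) With $\epsilon=\epsilon_j-\epsilon_k$ and some real $\phi$, we have $\pm1/\chi=2\sinh(\frac12T\epsilon+i\phi)/\epsilon$. So $\Re(1/\chi)$ is tame, while $1/\chi$ is exponentially large.

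(b) Put $f(\lambda)=\kappa\lambda+\kappa'/\lambda+\kappa_0$, so that $\epsilon_j=f(\lambda_j)$. Since $\sum\epsilon_j=0$, the $\epsilon_j$ are exponentially small. Hence $|\lambda_j|\to1$ and $\kappa_0=O(\delta)$. The equation $s=T\Re f(e^{s+i\phi})$ has a unique solution $s(\phi)\in[-1,1]$, and its $C^2$ norm is $O(T\delta)$. By \eqref{unit}, the function
\[
\Im f(e^{s(\phi)+i\phi})=\Im\big((\kappa-\bar\kappa')e^{i\phi}+\kappa_0\big)+O_{C^2}(T\delta^2)
\]
has three distinct zeros on the circle. So its derivative has at least three. If $|\kappa-\bar\kappa'|$ exceeded a large multiple of $T\delta^2$, the derivative would have exactly two.

(c) Write $\lambda_j=u_je^{T\epsilon_j}$ with $|u_j|=1$, and let $[u]_{jk}$ denote first divided differences. Leibniz's formula for $u\bar u=1$ gives $|[u]_{12}|\,|[u]_{23}|\le2|[u]|$. After exchanging the indices $1$ and $3$ if necessary, $|[u]_{12}|^2\le2|[u]|$. Leibniz's formula now gives
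\[
[ue^{\pm T\epsilon}]=[u]e^{\pm T\epsilon_3}+(\text{tame})\cdot\big(1+|[u]|^{1/2}\big).
\]
The left sides are $[\lambda]$ and $\overline{[1/\lambda]}$. So $[u]$ is exponentially large, and $[\lambda][1/\lambda]=|[u]|^2(1+o(1))$.
\end{proof}

The next lemma identifies the degenerate limits that survive Lemma \ref{lem-L}.

\begin{lemma}\label{lem-cross}
Let $\mu=\diag(\frac m2,0,-\frac m2)$ with an integer $m\ge1$. Suppose that $r_1-r_3=f_1f_2$ on $X_0$ near $L_0$, where $f_1,f_2$ are holomorphic and vanish at $L_0$. Then $L_0$ is even, $H=0$ is a double root of $P$, and $n$ and $m-l$ are odd. Moreover $(d,H,q)$ are local coordinates on $X$ at $L_0$, and $\partial_Hf_1,\partial_Hf_2$ do not vanish at $L_0$.
\end{lemma}

\begin{proof}
If the root of $P$ were simple, then $(b,d)$, and hence $(r_2,r_1-r_3)$, would be local coordinates on $X_0$. This contradicts the factorization. So Lemma \ref{lem-jacobi}(2) applies, and $X$ is locally a graph $b=b(d,H,q)$. On the curve $d=q=0$ we have $b=-\frac14(m+r_1-r_3)^2$, and $b+\frac14m^2$ has a zero of order exactly two in $H$. Hence $f_1$ and $f_2$ have simple zeros on this curve.
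\end{proof}

In the situation of Lemma \ref{lem-cross}, we call the point $d=H=0$ of $X$ the \emph{center} over $q$. For $q\ne0$ it is one of the equations of Theorem \ref{thmC}. We put $\rho:=|d|+|H|$. Suppose that a holomorphic function on $X$ vanishes to order $k$ at every center. Then, as $L\to L_0$, it equals its degree $k$ Taylor polynomial in $(d,H)$ at $q=0$, plus $o(\rho^k)$. We also record that on $X_0$
\begin{equation}\label{r0}
r_2=\nu+O(\rho^2),\qquad r_1,r_3=-\tfrac\nu2+O(\rho^2),\qquad\text{where }\nu:=4d/m^2 .
\end{equation}

\section{The limit exponents}\label{sec5}

In Sections \ref{sec5}--\ref{sec7}, $L\to L_0$ is a sequence of unitary equations with $q\to0$.

\begin{proposition}\label{prop-exp}
We have $\mu=\diag(\frac m2,0,-\frac m2)$ for an integer $1\le m\le n+2l$. Moreover $\ell_0=\ell_\infty$ or $\Pi_0=\Pi_\infty$, and both hold if $m$ is odd.
\end{proposition}

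\begin{proof}
{\bf Step 1.} We show that $\mu\ne0$.

If $\mu=0$, then $A$ is a single Jordan block. So the $\epsilon_j$ are distinct, and $M=C$ is a quadratic polynomial in $R$ with bounded coefficients. Thus $\lambda_1-\lambda_2=O(\epsilon_1-\epsilon_2)$, and the $\lambda_j^{\pm1}$ are bounded. By \eqref{unit},
\[
T|\epsilon_1-\epsilon_2|=\big|\log|\lambda_1/\lambda_2|\big|=O(|\epsilon_1-\epsilon_2|),
\]
a contradiction. Hence $\mu_1>0>\mu_3$.

{\bf Step 2.} We draw two consequences from tameness.

The matrix $C$ is block diagonal according to the classes of the $\mu_j$ modulo $\Z$. The determinant of each block of $M=Cq^\mu$ is tame, and so is its inverse. Hence the exponents in each class add up to $0$. Therefore either all $\mu_j$ differ by integers, or $\mu=\diag(\frac m2,0,-\frac m2)$ with $m$ odd.

Suppose that the $\mu_j$ are distinct. Since $\tr M^{\pm1}$ are tame, $C_{33}=(C^{-1})_{11}=0$ at $L_0$. This says that $\ell_\infty\subset\Pi_0$ and $\ell_0\subset\Pi_\infty$. Hence $\ell_0=\ell_\infty$ or $\Pi_0=\Pi_\infty$. For odd $m$ both hold, by the block form of $C$.

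{\bf Step 3.} We show that $\mu_2=0$.

Otherwise, applying $\iota$, we may assume that $\mu_2>0$. Put $Q_j=q^{\mu_j}$. Then $Q_1$, $Q_2$ and $1/Q_3$ are exponentially small, and
\begin{equation}\label{rank1}
M=Q_3\,(Ce_3)e_3^T+O(Q_2),\qquad \|M^{-1}\|\asymp|Q_2|\,\|M\| .
\end{equation}
If $M$ had a quadratic minimal polynomial, $\|M\|/\|M^{-1}\|$ would be tame. So the $\lambda_j$ are distinct, and
\[
R=\kappa M+\kappa'M^{-1}+\kappa_0 .
\]
Taking traces shows that $\kappa_0$ is a tame multiple of $|\kappa|+|\kappa'|$. We claim that
\begin{equation}\label{claim}
A\in\C\cdot(Ce_3)e_3^T\quad\text{at }L_0 .
\end{equation}
If $\kappa'Q_2=o(\kappa)$, this follows from \eqref{rank1}. Otherwise $\kappa=O(\kappa'Q_2)$ along a subsequence. The two largest singular values of $M^{-1}=q^{-\mu}C^{-1}$ are at least $c/|Q_2|$. So there is a unit vector $\mathbf x$ with $e_3^T\mathbf x=0$ and $|M^{-1}\mathbf x|\ge c/|Q_2|$. Applying the formula for $R$ to $\mathbf x$, we find
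\[
|\kappa'/Q_2|\le O(1)+(\text{tame})\cdot|\kappa'| .
\]
Hence $\kappa'=O(Q_2)$. Lemma \ref{lem-arg}(b) gives $\kappa'=\bar\kappa+o(\kappa')=o(\kappa')$. So $\kappa=\kappa'=0$ and $R=0$, and \eqref{claim} holds again.

By \eqref{claim}, $A_{12}=0$. So $\mu_1\ne\mu_2$ by Lemma \ref{lem-NF}(2), and the exponents are distinct. They differ by integers, by Step 2. But \eqref{claim} implies \eqref{forbid}, contradicting Lemma \ref{lem-L}.

{\bf Step 4.} We bound $m$.

By now $\mu=\diag(\frac m2,0,-\frac m2)$ with $m\in\Z$. A solution in $\ell_0=\ell_\infty$, or the Wronskian of $\Pi_0=\Pi_\infty$, vanishes to order $\frac m2$ at both $0$ and $\infty$. Its square is rational, and its only pole is $w=1$, where its order is at most $n+2l$. Hence $m\le n+2l$.
\end{proof}

From now on $Q:=q^{m/2}$, so that $M=C\diag(Q,1,Q^{-1})$.

\section{The case $m$ odd: The Klein equations are the only exception}\label{sec6}

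Let $m$ be odd and $\ell_0=\ell_\infty$. On $X$ near $L_0$, the matrices $R$ and $M$ are block diagonal with blocks $\{2\}$ and $\{1,3\}$. We number the eigenvalues so that $\epsilon_2=r_2$ and $\lambda_2=C_{22}=:t$. At $L_0$ we have $C_{33}=0$ and $C_{13}\neq0$. So the $2\times2$ block of $M$ is not scalar, and the block of $R$ equals $\kappa M$ plus a scalar, with $\kappa=QR_{13}/C_{13}$. Put $\sigma:=C_{33}+q^mC_{11}$. Then
\begin{equation}\label{odd1}
\lambda_1\lambda_3=1/t,\qquad \lambda_1+\lambda_3=\sigma/Q,\qquad \epsilon_1-\epsilon_3=\kappa(\lambda_1-\lambda_3).
\end{equation}
Comparing diagonal entries gives
\begin{equation}\label{odd2}
r_1-r_3=-R_{13}\,\sigma/C_{13}\quad\text{on }X_0 .
\end{equation}

\begin{proposition}\label{prop-odd}
If $m$ is odd and no member of the sequence is a Klein equation, then $\arg q^{2m}$ converges to a limit that depends only on $L_0$.
\end{proposition}

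\begin{proof}
Since $M$ is diagonalizable, $\lambda_1\neq\lambda_3$. By \eqref{odd1} and Lemma \ref{lem-arg}(a),
\begin{equation}\label{odd3}
\arg\frac{Q^2R_{13}^2}{tC_{13}^2}\to\pi,\quad\text{provided that }R_{13}\ne0 .
\end{equation}
This proves the proposition if $R_{13}(L_0)\ne0$.

Let $R_{13}(L_0)=0$. By \eqref{odd2} and Lemma \ref{lem-cross}, $n$ is odd and $l$ is even. So the centers are Klein equations, and $\rho\ne0$ along the sequence. At a center, Theorem \ref{thmC}(1) gives $R=0$, $t=-1$ and $\sigma=0$. Hence $t=-1+O(\rho)$, and $r_2=\nu+o(\rho)$ by \eqref{r0}. Now \eqref{unit} gives $Tr_2=\log|t|=O(\rho)$, so $d=o(\rho)$. By Lemma \ref{lem-cross}, there are constants $k_1,k_2\ne0$ with
\[
R_{13}=k_1H(1+o(1)),\qquad\sigma=k_2H(1+o(1)).
\]

Write $\lambda_1/\lambda_3=e^{2\psi}$. Then $4\cosh^2\psi=t\sigma^2/Q^2$, so $|\cosh\psi|\asymp\rho/|Q|$. On the other hand, $\Re\psi=\frac12T(\epsilon_1-\epsilon_3)$ is a tame multiple of $\rho|Q|$, by \eqref{odd1}. Hence $\Im\cosh\psi=o(\cosh\psi)$, and $\arg(t\sigma^2/Q^2)\to0$. Together with \eqref{odd3}, this gives
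\[
\arg\frac{k_1^2\,Q^4}{k_2^2\,C_{13}(L_0)^2}\to\pi .\qedhere
\]
\end{proof}

\section{The case $m$ even: No exception}\label{sec7}

Now $QM$ and $QM^{-1}$ are holomorphic near $L_0$, and
\begin{equation}\label{even0}
QM=(Ce_3)e_3^T,\qquad QM^{-1}=e_1e_1^TC^{-1}\qquad\text{at }q=0 .
\end{equation}
Let $F$ and $F'$ be their values at $L_0$. Then $F$ has image $\ell_\infty$ and kernel $\Pi_0$, while $F'$ has image $\ell_0$ and kernel $\Pi_\infty$.

\begin{proposition}\label{prop-even}
If $m$ is even, then $\arg q^{2m}$ converges to a limit that depends only on $L_0$.
\end{proposition}

\begin{proof}
{\bf Case 1.} The two flags are different.

Then $1,F,F'$ are linearly independent. So the $\lambda_j$ are distinct, $R=\kappa M+\kappa'M^{-1}+\kappa_0$, and $(\kappa/Q,\kappa'/Q)$ converges to a limit $(k,k')$ determined by $L_0$. It is nonzero, because $A$ is nilpotent and $A\ne0$ by Lemma \ref{lem-L}. Lemma \ref{lem-arg}(b) gives $k'Q=\overline{kQ}+o(Q)$. Hence $kk'\ne0$ and $\arg(kk'Q^2)\to0$.

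In the remaining cases the flags coincide. Then $F$ and $F'$ are nonzero multiples of $e_1e_3^T$, and $(A_{12},A_{23})\neq(0,0)$ by Lemma \ref{lem-L}.

{\bf Case 2.} The flags coincide and $A_{12}A_{23}\neq0$.

Then the $\epsilon_j$ are distinct, and $QM^{\pm1}$ are quadratic polynomials in $R$. Their leading coefficients $Q[\lambda]$ and $Q[1/\lambda]$ converge to the nonzero numbers $k,k'$ defined by $F=kA^2$ and $F'=k'A^2$. By Lemma \ref{lem-arg}(c), $\arg(kk'/Q^2)\to0$.

{\bf Case 3.} The flags coincide and exactly one of $A_{12},A_{23}$ vanishes.

{\bf Step 1.} We identify $L_0$.

The matrices $1,R,QM$ are linearly independent near $L_0$. A commutative algebra of $3\times3$ matrices has dimension at most $3$, by Schur's theorem. Hence there are holomorphic functions $t,\eta,\zeta$ on $X$ with
\begin{equation}\label{rel}
QM^{-1}+t\,QM=\eta R+\zeta .
\end{equation}
At $L_0$ we have $\eta=0$ and $t\ne0$. On $X_0$, insert \eqref{even0} into \eqref{rel}. The $(2,2)$ entry gives $\zeta=-\eta r_2$, and the entries $(2,3)$, $(3,3)$, $(1,1)$ give
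\begin{equation}\label{entries}
tC_{23}=\eta R_{23},\qquad tC_{33}=\eta(r_3-r_2),\qquad (C^{-1})_{11}=\eta(r_1-r_2).
\end{equation}
Since $R$ commutes with $QM$, we also have $R\,Ce_3=r_3\,Ce_3$ on $X_0$. The first row of this equation and \eqref{entries} give
\[
tC_{13}\,(r_3-r_1)=\eta\,\big(R_{12}R_{23}+R_{13}(r_3-r_2)\big).
\]
Both factors on the right vanish at $L_0$. By Lemma \ref{lem-cross}, $n$ and $l$ are odd, $(d,H,q)$ are coordinates on $X$, and $k_1:=\partial_H\eta(L_0)\ne0$.

{\bf Step 2.} We expand at the centers.

At a center with $q\ne0$, the matrices $N_1,N_2\in SL(3,\C)$ fix a common plane pointwise, by Theorem \ref{thmC}(2). So $R$ and $M-1$ are nilpotent of rank at most one, and $M^{-1}+M=2$. Comparing with \eqref{rel}, we get $t=1$ and $\eta=0$ at the centers. The centers are not unitary, so $\rho\ne0$ along our sequence, and
\begin{equation}\label{exp1}
t=1+O(\rho),\qquad\eta=k_1H+O(d)+o(\rho).
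\end{equation}

The involution $\iota$ acts by $(d,H)\mapsto(-d,-H)$, and replaces $(R,M)$ by a conjugate of $(-R,M^{-1})$. So $\tr R^2$ and $Q(\tr M+\tr M^{-1}-6)$ are even functions that vanish at the centers. They therefore vanish there to second order. The functions $\det R$ and $Q\det(M-1)=Q(\tr M-\tr M^{-1})$ are odd. They vanish to second order at the centers, because the ranks are at most one, and hence to third order.

We compute the leading terms at $q=0$ from \eqref{r0} and \eqref{entries}, noting that $Q\tr M=C_{33}$ and $Q\tr M^{-1}=(C^{-1})_{11}$ there. On the curve $d=q=0$ we have $r_2=0$, and $r_3=-r_1$ has a double zero in $H$. We obtain, with a constant $k_2\ne0$ and a suitable numbering of the eigenvalues,
\begin{gather}
\epsilon_2=\nu+o(\rho),\qquad \epsilon_1,\epsilon_3=-\tfrac\nu2+o(\rho),\label{exp2}\\
Q(\tr M^{\pm1}-3)=O(d\rho)+o(\rho^2),\quad Q\det(M-1)=k_2H^3+O(d\rho^2)+o(\rho^3).\label{exp3}
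\end{gather}
Let $h(s)=\det(s-M)$. Then
\begin{equation}\label{h}
h(1+s)=s^3+(3-\tr M)s^2+(3-2\tr M+\tr M^{-1})s-\det(M-1).
\end{equation}
So the holomorphic function $Qh(t)$ vanishes to third order at the centers, and
\begin{equation}\label{exp4}
Qh(t)=-k_2H^3+O(d\rho^2)+o(\rho^3).
\end{equation}

Where $\eta=0$ and $q\ne0$, relation \eqref{rel} gives the minimal polynomial of the non-scalar matrix $M$. Its two roots have product $1/t$, so the third eigenvalue of $M$ is $t$. Thus $Qh(t)$ vanishes on the smooth hypersurface $\eta=0$ and is divisible by $\eta$. It follows that
\begin{equation}\label{div}
Qh(t)=O(\eta\rho^2).
\end{equation}
Finally, \eqref{rel} and $\det M=1$ give
\begin{equation}\label{diff}
\eta(\epsilon_j-\epsilon_k)=Q(\lambda_j-\lambda_k)(t-\lambda_i),\qquad\{i,j,k\}=\{1,2,3\}.
\end{equation}

{\bf Step 3.} We prove that $d=o(\rho)$.

Suppose that $|d|\asymp\rho$ along a subsequence. By \eqref{exp2}, the numbers $|\epsilon_j|$ and $|\epsilon_2-\epsilon_1|$ are all comparable to $\rho$. By \eqref{unit}, $\lambda_1\neq\lambda_2$ and $|\lambda_j-1|\ge c\min(1,T\rho)$. Hence
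\begin{equation}\label{far}
|t-\lambda_j|/\rho\to\infty\qquad(j=1,2,3).
\end{equation}
On the other hand, \eqref{div} and \eqref{diff} give
\[
|Q|\prod_j|t-\lambda_j|=O(|\eta|\rho^2)=O\big(\rho\,|Q|\,|\lambda_2-\lambda_1|\,|t-\lambda_3|\big).
\]
So $|t-\lambda_1||t-\lambda_2|=O\big(\rho(|t-\lambda_1|+|t-\lambda_2|)\big)$, which contradicts \eqref{far}.

{\bf Step 4.} We conclude.

By Step 3, $\eta=k_1H(1+o(1))$ and $Qh(t)=-k_2H^3(1+o(1))$. Since $\eta\ne0$, the matrices $1,M,M^{-1}$ are independent, and the $\lambda_j$ are distinct. By \eqref{diff}, the three quantities of Lemma \ref{lem-arg}(a) are
\[
\chi_i^2=\frac{Q^2(t-\lambda_i)^2}{\eta^2\lambda_i},\qquad\text{and}\qquad
\chi_1^2\chi_2^2\chi_3^2=\frac{Q^6h(t)^2}{\eta^6}=\frac{k_2^2}{k_1^6}\,Q^4(1+o(1)).
\]
Each $\chi_i$ is a tame multiple of $|Q|^{1/2}$. This is clear if $\rho\ge|Q|^{1/2}$. If $\rho<|Q|^{1/2}$, then \eqref{exp3} and \eqref{h} give $\lambda_i-1=O(\rho|Q|^{-1/2})$, and it follows again. Lemma \ref{lem-arg}(a) now yields $\arg(k_2^2Q^4/k_1^6)\to\pi$.
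\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Suppose that the first assertion fails. Then there is a sequence of unitary equations, none of them Klein, with $q\to0$ and $\operatorname{dist}(\Re\tau,\mathcal R)\ge\varepsilon$. By Lemma \ref{lem-compact} and Proposition \ref{prop-exp}, we may assume that it converges to $L_0=(-\frac14m^2,0,H_0,0)$ with $1\le m\le n+2l$. By Propositions \ref{prop-odd} and \ref{prop-even}, $(q/|q|)^{2m}$ converges to a number $\gamma$ that depends only on $L_0$.

By Lemma \ref{lem-jacobi}(1), $H_0$ is real or purely imaginary. Apply complex conjugation to the sequence, followed by $\iota$ in the second case. The new sequence is again unitary and not Klein, and it has the same limit $L_0$, but $q$ is replaced by $\bar q$. Hence $\gamma=\bar\gamma$. So the distance from $\Re\tau$ to $\frac1{4m}\Z$ tends to $0$, a contradiction.

Assertions (1) and (2) follow from Theorems \ref{thmB} and \ref{thmC}. For large $\Im\tau$ there are exactly $\frac{n+1}2$ Klein equations in case (2). Each has a basis of odd solutions with three distinct characters, and so its invariant Hermitian forms are diagonal in this basis.
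\end{proof}

\section{Existence of unitary equations}\label{sec8}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $L_0=(-\frac14,0,H_0,0)$, with $H_0$ given by Lemma \ref{lem-jacobi}(3). Then $m=1$ and $\ell_0=\ell_\infty$, so \eqref{odd1} and \eqref{odd2} hold on $X$ near $L_0$. Since $H_0$ is a simple root, $(r_2,r_1-r_3,q)$ are local coordinates on $X$, and $R_{13}(L_0)\ne0$ by Lemma \ref{lem-cross}. Fix a branch of $t^{1/2}$. By \eqref{odd2}, $(r_2,\sigma t^{1/2},q)$ are also local coordinates.

Let $T$ be large, let $\nu$ be a small real number, and let $\psi=s+i\phi$ with $|s|\le1$ and $\phi\in[\frac\pi3,\frac{2\pi}3]$. Consider the point $L\in X$ with $r_2=\nu$ and $\sigma t^{1/2}=2Q\cosh\psi$. By \eqref{odd1},
\[
\lambda_{1},\lambda_3=t^{-1/2}e^{\pm\psi},\qquad\epsilon_{1},\epsilon_3=-\frac\nu2\pm\chi\sinh\psi,\qquad\chi:=\frac{QR_{13}}{C_{13}t^{1/2}} .
\]
Here $t$ and $\chi/Q$ are nonvanishing holomorphic functions of $(\nu,Q\cosh\psi,q)$. Since $\lambda_1\ne\lambda_3$, the matrices $R$ and $M$ are diagonalizable. By \eqref{unit}, $L$ is unitary if and only if
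\begin{equation}\label{sys}
\nu=T^{-1}\log|t|,\qquad s=T\Re(\chi\sinh\psi),\qquad\Im(\chi\sinh\psi)=0 .
\end{equation}

{\bf Step 1.} We solve the first two equations.

Their right sides define a contraction in $(\nu,s)$. So there is a unique solution $\nu=O(1/T)$, $s=O(T|Q|)$, and it is continuous in $(\tau,\phi)$. When $\phi$ varies with $\tau$ fixed, $\nu$ changes by $O(|Q|)$, and so $\chi$ changes by $O(|Q|^2)$. It remains to find a zero of
\[
\Psi(\tau,\phi):=\Im(\chi\sinh\psi)=\Re\chi\,\cosh s\,\sin\phi+\Im\chi\,\sinh s\,\cos\phi .
\]

{\bf Step 2.} We show that $\Psi$ changes sign.

Fix a large $T$. The quotient $\chi/Q$ is close to a nonzero constant, and $Q=e^{\pi i\tau}$. So we can choose $\Re\tau$ such that $\Re\chi=0$ at $\phi=\frac\pi2$. For this $\tau$ and all $\phi$ we have $\Re\chi=O(|Q|^2)$, and \eqref{sys} gives $s=-T\Im\chi\,\sin\phi\,(1+o(1))$. Therefore
\[
\Psi(\tau,\phi)=-T|\chi|^2\sin\phi\,\cos\phi\,(1+o(1))+O(|Q|^2).
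\]
Since $|\chi|\asymp|Q|$ and $T$ is large, $\Psi(\tau,\frac\pi3)<0<\Psi(\tau,\frac{2\pi}3)$. These inequalities persist in a neighborhood of $\tau$. For each point of this neighborhood, $\Psi$ vanishes at some $\phi$, and the corresponding $L$ is unitary.

Finally, $L\to L_0$ as $T\to\infty$. If $n\ge1$, we take $H_0\neq0$, and then $D_0\ne0$. By Theorem \ref{thmB}, no solution of \eqref{toda} belonging to $L$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $n_1\not\equiv n_2\pmod3$, apply Theorem \ref{thmA}. Otherwise $n_1,n_2$ are both odd exactly when $n$ is odd and $l$ is even, and then Theorems \ref{thmB} and \ref{thmC}(1) give a solution for every $\tau$. In the remaining cases, Theorem \ref{main2}(1) gives an open set of $\tau$'s with no solution, and Theorem \ref{main3} gives an open set with solutions.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi and D. Ruiz, \emph{A general existence result for the Toda system on compact surfaces}, Adv. Math. \textbf{285} (2015), 937--979.

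\bibitem{CLW} C.-L. Chai, C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: I}, Camb. J. Math. \textbf{3} (2015), 127--274.

\bibitem{CL-AJM} Z. Chen and C.-S. Lin, \emph{Sharp nonexistence results for curvature equations with four singular sources on rectangular tori}, Amer. J. Math. \textbf{142} (2020), 1269--1300.

\bibitem{CL-ode} Z. Chen and C.-S. Lin, \emph{Monodromy of a generalized Lam\'e equation of third order}, arXiv:2205.11292.

\bibitem{CL-noncritical} Z. Chen and C.-S. Lin, \emph{On number and evenness of solutions of the $SU(3)$ Toda system on flat tori with non-critical parameters}, J. Differential Geom. \textbf{125} (2023), 85--120.

\bibitem{CL-critical} Z. Chen and C.-S. Lin, \emph{Sharp existence, symmetry and asymptotics results for the singular $SU(3)$ Toda system with critical parameters}, J. Differential Geom. \textbf{127} (2024), 899--943.

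\bibitem{ER} P. Etingof and E. Rains, \emph{On algebraically integrable differential operators on an elliptic curve}, SIGMA \textbf{7} (2011), Paper 062.

\bibitem{Guralnick} R. M. Guralnick, \emph{A note on pairs of matrices with rank one commutator}, Linear and Multilinear Algebra \textbf{8} (1979/80), 97--99.

\bibitem{KP} S. N. Karp and K. Purbhoo, \emph{Universal Pl\"ucker coordinates for the Wronski map and positivity in real Schubert calculus}, arXiv:2309.04645.

\bibitem{Katz} N. M. Katz, \emph{Rigid local systems}, Ann. of Math. Stud. \textbf{139}, Princeton Univ. Press, 1996.

\bibitem{Laffey} T. J. Laffey, \emph{Simultaneous triangularization of matrices---low rank cases and the nonderogatory case}, Linear and Multilinear Algebra \textbf{6} (1978/79), 269--305.

\bibitem{LW} C.-S. Lin and C.-L. Wang, \emph{Elliptic functions, Green functions and the mean field equations on tori}, Ann. of Math. \textbf{172} (2010), 911--954.

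\bibitem{LW2} C.-S. Lin and C.-L. Wang, \emph{Mean field equations, hyperelliptic curves and modular forms: II}, J. \'Ec. polytech. Math. \textbf{4} (2017), 557--593.

\bibitem{LWY} C.-S. Lin, J. Wei and D. Ye, \emph{Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources}, Invent. Math. \textbf{190} (2012), 169--207.

\bibitem{MTV} E. Mukhin, V. Tarasov and A. Varchenko, \emph{The B. and M. Shapiro conjecture in real algebraic geometry and the Bethe ansatz}, Ann. of Math. \textbf{170} (2009), 863--881.

\end{thebibliography}
\end{document}
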